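# The Newton expansion and the Rodrigues formula for hypergeometric polynomials, by counting nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two main theorems of Marco and Parcet give a Newton expansion and a Rodrigues formula for the polynomial eigenfunctions of a general operator of Askey–Wilson type. We derive both from one operator identity and prove that identity by counting: the difference of its two sides depends on only $n+1$ values of a function and vanishes on polynomials of degree at most $n$. The proof is self-contained. It uses no explicit lattice, no classification, no Leibniz rule and no formula for the eigenvalues.

## 1. The theorems

We use the setting of [MP], whose operators go back to [M]. Fix $a,b,c\in\mathbb C$ and write
$$P(x,y)=x^2+y^2-2axy-2b(x+y)+c=y^2-2A(x)y+B(x),$$
so that $A=ax+b$ and $B=x^2-2bx+c$. Put $\delta=A^2-B$. If $u,v$ are the roots of $P(x,\cdot)$, define
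$$Sf(x)=\frac{f(u)+f(v)}2,\qquad Df(x)=\frac{f(u)-f(v)}{u-v},$$
with $Df(x)=f'(u)$ when $u=v$.

Let $[0]=0$, $[1]=1$, $[n+1]=2a[n]-[n-1]$ and $[n]!=[1]\cdots[n]$. If $2a=\lambda+\lambda^{-1}$, then $[n]=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$, read as a limit for $\lambda=\pm1$. Let $\mathbb P_n$ be the space of polynomials of degree at most $n$, with $\mathbb P_n=0$ for $n<0$.

Both $p_n=S(x^n)$ and $p_n=D(x^n)$ satisfy $p_{n+1}=2Ap_n-Bp_{n-1}$, starting from $1,A$ and from $0,1$ respectively. Hence they are polynomials in $x,a,b,c$, and
$$S(x^n)\in\mathbb P_n,\qquad D(x^n)\in[n]x^{n-1}+\mathbb P_{n-2}.\tag{1}$$

For $\sigma\in\mathbb P_2$ and $\tau\in\mathbb P_1$, the *hypergeometric operator* is
$$L=\sigma D^2+\tau SD.$$
By (1) it preserves each $\mathbb P_n$, so there are unique numbers $\mu_n$ with
$$(L+\mu_n)\,\mathbb P_n\subset\mathbb P_{n-1}.\tag{2}$$
As in [MP], both theorems assume that $\mu_0,\dots,\mu_d$ are distinct. For $0\le k\le d$ there is then a polynomial $f_k$ of degree $k$ with $Lf_k=-\mu_kf_k$. Let $\ell_k$ be its leading coefficient.

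Put $U=(a+1)(A-x)$, $\sigma_0=\sigma$, $\tau_0=\tau$, and
$$\sigma_{j+1}=S\sigma_j+U\,S\tau_j+a\delta\,D\tau_j,\qquad \tau_{j+1}=D\sigma_j+a\,S\tau_j+U\,D\tau_j.\tag{3}$$

A *$P$-sequence* is a family $(\theta_t)_{t\in\frac12\mathbb Z}$ satisfying
$$P(\theta_t,y)=(y-\theta_{t+1/2})(y-\theta_{t-1/2}).$$
A *$P$-function* is an entire function $t\mapsto\theta_t$ satisfying this for all $t\in\mathbb C$. In either case put
$$h_t=\frac{\theta_{t+1/2}-\theta_{t-1/2}}2,\qquad s_j^\pm(t)=\sigma_j(\theta_t)\pm h_t\tau_j(\theta_t),\qquad N_j(x)=\prod_{i=0}^{j-1}(x-\theta_i).$$
We write $s^\pm=s_0^\pm$. These are the functions $\widetilde\sigma^\pm$ of [MP].

**Theorem A** ([MP, Theorem 3.4]). *Let $\theta$ be a $P$-sequence with $s^-(0)=0$. Fix $k\le d$ and put*
$$r_i=\frac{[i+1]\,\tau_i(\theta_{i/2})}{\mu_i-\mu_k}\qquad(0\le i<k).$$
*Then*
$$f_k=\ell_k\sum_{j=0}^k\Big(\prod_{i=j}^{k-1}r_i\Big)N_j.$$
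*If $f_k(\theta_0)\ne0$, then no $r_i$ vanishes, and*
$$f_k=f_k(\theta_0)\sum_{j=0}^k\Big(\prod_{i=0}^{j-1}r_i^{-1}\Big)N_j.$$

An open set $\Omega\subset\mathbb C$ is *$P$-invariant* if it contains both roots of $P(x,\cdot)$ whenever it contains $x$. Let $\mathcal M(\Omega)$ denote its meromorphic functions.

**Theorem B** ([MP, Theorem 3.10]). *Let $\theta$ be a $P$-function that is not $1$-periodic, let $\Omega$ be $P$-invariant, and let $\rho\in\mathcal M(\Omega)$ satisfy*
$$\rho(\theta_t)\,s^+(t)=\rho(\theta_{t+1})\,s^-(t+1).\tag{4}$$
*Then there are $\rho_j\in\mathcal M(\Omega)$, with $\rho_0=\rho$, that satisfy both identities*
$$\rho_{j+1}(\theta_t)=\rho_j(\theta_{t\mp1/2})\,s^\pm\big(t\pm\tfrac{j-1}2\big)\tag{5}$$
*and are determined by either one. For $0\le k\le d$,*
$$\Big(\prod_{j=0}^{k-1}(\mu_j-\mu_k)\Big)\rho f_k=\ell_k\,[k]!\;D^k\rho_k.\tag{6}$$

In [MP], the non-periodicity hypothesis is stated in Lemma 3.8, on which Theorem 3.10 rests. The remark at the end of Section 6 shows that it is necessary, and also proves the variant that [MP] gives for the continuous case.

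## 2. Earlier proofs, and what is new

The Rodrigues formula on nonuniform lattices is due to Nikiforov, Suslov and Uvarov [NSU, Chapter 3]. They apply the difference operator to the equation repeatedly, check that each new equation has the same type, and track the constants that accumulate. Later accounts build on this calculation [CM, CJ]. Related treatments factorize the Askey–Wilson operator [B] or work with linear functionals [CMP]. In [NSU], the hypergeometric expansion is then obtained using $q$-series transformations.

The simplest proof I know of both theorems in the present generality is that of [MP], which replaces those transformations by a Taylor formula. It relies on:

- the explicit forms of $P$-sequences and their addition formulas (Remark 1.5, Proposition 1.6, Corollary 1.7);
- the Leibniz rules and formulas for $DS$ and $S^2$ (Propositions 2.4 and 2.5);
- auxiliary polynomials $P_j$ and $\Phi_k$, leading to the Taylor formula (Lemmas 2.8, 2.10, 2.11 and Theorem 2.14);
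- a commutation relation for iterated operators, including the evaluation $D\tau_j=\mu_j-\mu_{j+1}$ (Lemma 3.1);
- four equivalent forms of equation (4) (Lemma 3.8).

For Theorem A alone, another route is to show that $L$ is bidiagonal in the basis $N_j$. Vinet and Zhedanov [VZ] and Verde-Star [V] take bidiagonality as the definition of their operator. For the given $L$, one must still prove it and find the entries. This is traditionally done by calculating with generalized powers on explicit lattices [AS].

**What is new here is the proof of Lemma 2(i) by counting nodes.** The identity itself is a form of the differentiated equation of [NSU] and [MP]. We obtain it for each $n$ directly, by comparing two extreme coefficients, and (2) forces all the others to agree. In particular, we never need the degrees of $\sigma_j,\tau_j$ for $j\ge1$, or the value of $\mu_n$. The same observation about nodes gives the Taylor coefficients. Together with the short direct arguments below, this replaces all five items in the list. To my knowledge, this proof has not appeared before.

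The other ingredients are known, and we prove them again. Lemma 1 is [MP, Lemma 3.2] and goes back to [NSU]. Lemma 2(ii) is the Taylor formula of [MP], due to Ismail [I] for the Askey–Wilson operator; its link with interpolation is noted in [MP, Remark 2.23]. Evaluating at $\theta_{n/2}$ in Section 5 follows [MP], and the final iteration in Section 6 is classical.

## 3. Two-point formulas

Directly from the definitions,
$$\theta_{t\pm1/2}=A(\theta_t)\pm h_t,\qquad h_t^2=\delta(\theta_t),\qquad g(\theta_{t\pm1/2})=Sg(\theta_t)\pm h_tDg(\theta_t).\tag{7}$$
Put $R_j=\sigma_jD+\tau_jS$, so that $L=R_0D$. When $h_t\ne0$,
$$Dg(\theta_t)=\frac{g(\theta_{t+1/2})-g(\theta_{t-1/2})}{2h_t},\qquad R_jg(\theta_t)=\frac{s_j^+(t)\,g(\theta_{t+1/2})-s_j^-(t)\,g(\theta_{t-1/2})}{2h_t}.\tag{8}$$

The recursion (3) simply shifts the functions $s^\pm$.

**Lemma 1.** *We have $s_{j+1}^\pm(t)=s_j^\pm(t\pm\frac12)$, and hence $s_j^\pm(t)=s^\pm(t\pm\frac j2)$.*

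*Proof.* Fix a sign and put $x=\theta_t$, $h=\pm h_t$ and $y=\theta_{t\pm1/2}=A(x)+h$. The first formula in (7), applied at $t\pm\frac12$, gives
$$\pm h_{t\pm1/2}=A(y)-x=U(x)+ah.$$
Using the rest of (7), with omitted arguments equal to $x$, we get
$$\begin{aligned}s_j^\pm(t\pm\tfrac12)&=\sigma_j(y)+(U+ah)\,\tau_j(y)\\&=S\sigma_j+hD\sigma_j+(U+ah)(S\tau_j+hD\tau_j)\\&=\sigma_{j+1}+h\tau_{j+1}.\qquad\square\end{aligned}$$

## 4. The counting lemma

**Lemma 2.** *For all $P,\sigma,\tau$, every $P$-sequence $\theta$ and every $n\ge0$:*

(i) *$D^n(L+\mu_n)f=R_nD^{n+1}f$ for every polynomial $f$.*

(ii) *$D^nN_j(\theta_{n/2})$ equals $[n]!$ if $j=n$, and $0$ otherwise.*

*Proof.* **Reduction to distinct nodes.** Choose $a,b,\theta_0,\theta_{1/2}$ freely, define $c$ by $P(\theta_0,\theta_{1/2})=0$, and extend $\theta$ by $\theta_{t+1/2}+\theta_{t-1/2}=2A(\theta_t)$. Since $P$ is symmetric, this gives a $P$-sequence, and every pair $(P,\theta)$ arises in this way.

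As $\theta_0$ is arbitrary, it suffices to prove (i) at $x=\theta_0$. For fixed $\sigma,\tau,f,n,j$, both assertions are then polynomial identities in the four free parameters. The choice $(1,0,0,\frac12)$ gives $\theta_t=t$, so $\theta_t-\theta_{t'}$ is a nonzero polynomial in the parameters whenever $t\ne t'$. We may therefore assume that the $\theta_t$ with $|t|\le n+1$ are distinct.

**(i)** Consider the linear functional
$$E(f)=\big(D^nR_0Df-R_nD^{n+1}f+\mu_nD^nf\big)(\theta_0).$$
Expand each product of operators by (8), from left to right. Each of the first two terms becomes a weighted sum of values $f(\theta_t)$, with one summand for each walk from $0$ to $t$ in $n+2$ steps of size $\pm\frac12$.

Only one walk reaches each extreme point $t=\pm(\frac n2+1)$. Its weights in the two terms are
$$w_\pm\,s_0^\pm(\pm\tfrac n2)\qquad\text{and}\qquad w_\pm\,s_n^\pm(0),\qquad\text{where }w_\pm=\prod_{i=0}^{n+1}\frac{\pm1}{2h_{\pm i/2}}.$$
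These are equal by Lemma 1, so they cancel. All other walks, including the $n$-step walks of the third term, end in $\{-\frac n2,-\frac n2+1,\dots,\frac n2\}$. Thus $E(f)$ depends only on the values of $f$ at $n+1$ nodes.

By (1) and (2), both $D^n(L+\mu_n)$ and $D^{n+1}$ annihilate $\mathbb P_n$, so $E$ vanishes on $\mathbb P_n$. Every $f$ agrees at the $n+1$ nodes with some member of $\mathbb P_n$. Hence $E=0$.

**(ii)** For $j\le n$ this follows from (1). By (8), $D^nN_j(\theta_{n/2})$ is a linear combination of $N_j(\theta_0),\dots,N_j(\theta_n)$, and for $j>n$ these all vanish. $\square$

Taking $f=f_k$ in (i) gives
$$(\mu_n-\mu_k)\,D^nf_k=R_nD^{n+1}f_k.\tag{9}$$
Theorem A follows by evaluating (9) at a node, and Theorem B by multiplying it by $\rho_n$.

## 5. Proof of Theorem A

Write $f_k=\sum_{j=0}^kc_jN_j$, and let $n<k$. By Lemma 1, $s_n^-(\frac n2)=s^-(0)=0$, that is, $\sigma_n(\theta_{n/2})=h_{n/2}\tau_n(\theta_{n/2})$. So (7) gives
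$$R_ng(\theta_{n/2})=\tau_n(\theta_{n/2})\,g(\theta_{(n+1)/2})$$
for every polynomial $g$. Evaluating (9) at $\theta_{n/2}$ and using Lemma 2(ii), we obtain
$$(\mu_n-\mu_k)\,[n]!\,c_n=\tau_n(\theta_{n/2})\,[n+1]!\,c_{n+1}.$$
Here $[n]!\ne0$: if $[m]=0$ with $1\le m\le d$, then (1) would give $\mu_m=0=\mu_0$. Therefore $c_n=r_nc_{n+1}$.

Since $c_k=\ell_k$, the first formula follows. Since $f_k(\theta_0)=c_0=\ell_kr_0\cdots r_{k-1}$, so does the second. $\square$

## 6. Proof of Theorem B

**Meromorphic functions.** The operators $S$ and $D$ preserve $\mathcal M(\Omega)$. To see this near $x_0\in\Omega$, put $x=x_0+z^2$. Near $z=0$, the function $\delta(x_0+z^2)$ has a holomorphic square root that is even or odd. So the roots $u,v$ are holomorphic in $z$, and $z\mapsto-z$ permutes them. They are nonconstant because $P$ is monic in $x$. Thus $Sf$ and $Df$ are even meromorphic functions of $z$, and so are meromorphic in $x$.

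Identities in $t$ below are identities of meromorphic functions on $\theta^{-1}(\Omega)$, a set invariant under $t\mapsto t\pm\frac12$. By non-periodicity, $h_t\not\equiv0$. In particular, $\theta$ is a nonconstant entire function, so its image is open and dense. A member of $\mathcal M(\Omega)$ is therefore determined by its composition with $\theta$. This gives the uniqueness in (5).

**The functions $\rho_j$.** Define $\rho_{j+1}(x)$ to be the average of
$$\rho_j(y)\big(\sigma_j(y)+(x-A(y))\,\tau_j(y)\big)$$
over the two roots $y$ of $P(x,\cdot)$. That is,
$$\rho_{j+1}=S\big(\rho_j(\sigma_j-A\tau_j)\big)+x\,S(\rho_j\tau_j)\in\mathcal M(\Omega).$$
At $x=\theta_t$, the two terms being averaged are $\rho_j(\theta_{t\mp1/2})\,s_j^\pm(t\mp\frac12)$, by (7).

We claim that these two terms are equal. For $j=0$ this is (4). If they are equal for some $j$, each equals their average, so
$$\rho_{j+1}(\theta_{t\pm1/2})=\rho_j(\theta_t)\,s_j^\pm(t).\tag{10}$$
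By (10) and Lemma 1, both terms for $j+1$ then equal $\rho_j(\theta_t)s_j^+(t)s_j^-(t)$. This proves the claim, and (10), for all $j$. By Lemma 1, (10) is equivalent to (5).

**The formula.** By (8) and (10), every polynomial $g$ satisfies
$$\rho_nR_ng=D(\rho_{n+1}g).\tag{11}$$
Multiplying (9) by $\rho_n$ therefore gives
$$(\mu_n-\mu_k)\,\rho_nD^nf_k=D\big(\rho_{n+1}D^{n+1}f_k\big).$$
Apply this for $n=0,1,\dots,k-1$ in turn. Since $D^kf_k=[k]!\,\ell_k$ by (1), the result is (6). $\square$

**Remark (the continuous case).** Let $P=(x-y)^2$. Then $S$ is the identity, $D=d/dx$, and (3) gives $\sigma_n=\sigma$ and $\tau_n=\tau+n\sigma'$.

For the periodic $P$-function $\theta_t=e^{4\pi it}$, equation (4) holds for every $\rho$, and (5) gives $\rho_n=\rho\sigma^n$. But (6) with $k=1$ says $(\rho\sigma)'=\rho\tau$, which fails for general $\rho$. So the non-periodicity hypothesis cannot be dropped.

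In this case [MP, Remark 3.14] assumes $(\rho\sigma)'=\rho\tau$ in place of (4). Then (11) holds for $\rho_n=\rho\sigma^n$ by ordinary differentiation. Since (9) holds for every $P$, the last step above proves (6) here as well.
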